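\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\newword}[1]{\textbf{\textsf{#1}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\dg}{\rightsquigarrow}

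\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[Boij--S\"oderberg theory over a DVR]{Boij--S\"oderberg theory over a discrete valuation ring:\\ The jumps of Betti and cohomology tables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the closure of the cone of pairs of cohomology tables that occur as the generic and special fibers of a vector bundle on projective space over a discrete valuation ring, and likewise for Betti tables of finite length modules. The only constraints are that both tables lie in the Boij--S\"oderberg cone and that they differ by consecutive cancellations. This answers a question of Erman and Sam in residue characteristic zero and, for tables in a fixed range of degrees, in all large residue characteristics. The proof reduces to two elementary moves. We realize them by matching supernatural bundles along Pieri maps and then applying a one-parameter deformation of a Fourier--Mukai transform.
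\end{abstract}

\maketitle

\section{Introduction}

\subsection{Boij--S\"oderberg theory in families}
The \newword{cohomology table} of a vector bundle $E$ on $\PP^n$ is the array $\gamma(E)$ with entry $h^q(E(t))$ in row $q$ and column $t$. The \newword{Betti table} of a graded module $M$ over a polynomial ring is the array $\beta(M)$ with entries $\dim \Tor_i(M,k)_j$. Following conjectures of Boij and S\"oderberg \cite{BS08}, both kinds of table have been classified up to positive scalars. The tables of vector bundles span the same cone as those of supernatural bundles, and the tables of finite length modules span the same cone as those of pure resolutions \cite{EFW11,ES09}.

These theorems describe one object at a time. Erman and Sam asked for a version that describes families \cite[\S5]{ErS17}. Let $R$ be a discrete valuation ring (DVR) with fraction field $K$ and residue field $k$, and let $\cE$ be a vector bundle on $\PP^n_R$. How far can $\gamma(\cE_k)$ jump above $\gamma(\cE_K)$, and what restrictions are there besides the constancy of the Hilbert polynomial? Their Problem~5.1 asks for the resulting cone. It also asks for the analogous cone of graded $R[x_1,\dots,x_n]$-modules that are finite and flat over $R$. In both cases we record the pair of tables of the two fibers.

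One restriction is classical. The generic table arises from the special one by \newword{consecutive cancellations}, each of which subtracts the same amount from two entries of equal twist (or internal degree) and adjacent (co)homological degree; see \cite{Pee04} and \cite[Lemma~1.1]{BI09}. We write $\gamma\preceq\gamma'$ if $\gamma$ is obtained from $\gamma'$ in this way. Recently Anghel and Chindea deduced from this relation that a polygon attached to the Boij--S\"oderberg decomposition is semicontinuous \cite[Theorem~C]{AC26}, which gives necessary conditions in the problem above. We prove sufficiency.

Fix a finite interval $I\subset\ZZ$. Let $C$ be the cone spanned by the supernatural tables on $\PP^n$ with all roots in $I$. The table of any given bundle lies in $C$ once $I$ is large. The interior of a cone is always taken inside its linear span.

\begin{theorem}\label{thm:main}
There is a positive integer $N$, depending only on $n$ and $I$, with the following property. Let $R$ be a DVR in which $N$ is invertible, and let $\gamma,\gamma'$ be rational points of the interior of $C$. Then a positive multiple of $(\gamma,\gamma')$ equals $(\gamma(\cE_K),\gamma(\cE_k))$ for some vector bundle $\cE$ on $\PP^n_R$ if and only if $\gamma\preceq\gamma'$. The closure of the cone of all such pairs in $C\times C$ is
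\[
\{(\gamma,\gamma')\in C\times C:\gamma\preceq\gamma'\}.
\]
\end{theorem}

\begin{theorem}\label{thm:betti}
The same statement holds for the pairs $(\beta(M_K),\beta(M_k))$, where $M$ is a graded $R[x_1,\dots,x_n]$-module that is free of finite rank over $R$. Here $C$ is replaced by the cone spanned by the pure Betti tables of codimension $n$ with all degrees in $I$.
\end{theorem}

So there is no new inequality relating the two fibers. The theorems apply to every DVR containing $\QQ$ and, for each $I$, to $\ZZ_p$ for all but finitely many $p$. For a sharper form of Theorem~\ref{thm:main}, see Theorem~\ref{thm:desc}.

\begin{remark}
Two things are left open. We do not show that the cone of pairs is closed, although we realize some of its boundary in \S\ref{ss:boundary}. We also do not treat the residue characteristics dividing $N$, because the construction uses the representation theory of $\GL_{n+1}$ in characteristic zero.
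\end{remark}

Our starting point is an idea of Ford, Levinson and Sam \cite{FLS18}. They show that a bi-equivariant Pieri map between partitions differing by one box has full rank. They compose such maps to join any two comparable partitions, and use a matching to assemble these into a map of full rank between direct sums. We apply this to the cohomology of supernatural bundles, one twist at a time. The result is an exact sequence whose cokernel is supernatural but need not be homogeneous, so the procedure cannot be repeated as it stands. Erman and Sam have a Fourier--Mukai transform that makes such a cokernel homogeneous \cite{ErS16}, but it can change the tables of other bundles. The new ingredient is a deformation of their transform whose general member merely multiplies each irreducible homogeneous bundle.

\subsection{Structure of the paper}
Section~\ref{sec:setup} fixes notation for supernatural bundles and their degenerations. Section~\ref{sec:cone} reduces both theorems to the existence of two kinds of elementary degeneration. Section~\ref{sec:construct} constructs them. It also describes the tables of extensions of two supernatural bundles of comparable types.

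\section{Setup}\label{sec:setup}

\subsection{Background}
Let $V$ be a $\QQ$-vector space with basis $x_0,\dots,x_n$. On $\PP^n=\Proj\Sym V$ we have the sequence
\[
0\to\cS\to V\otimes\cO\to\cO(1)\to0.
\]
For a set of integers $W=\{w_0>\dots>w_n\}$, let $V_W$ be the irreducible representation of $\GL(V)$ with highest weight $(w_0,w_1+1,\dots,w_n+n)$. By Pieri's rule, $V\otimes V_W$ is the sum of the $V_{W'}$, where $W'$ is obtained by replacing one $w\in W$ by $w+1\notin W$.

Let $E_{ab}\in\mathfrak{gl}(V)$ be the matrix unit sending $x_b$ to $x_a$. The operator $\Omega=\sum_{a,b}E_{ab}\otimes E_{ba}$ acts on any tensor product of two representations. It acts on a Pieri summand by the content of the added box, so
\begin{equation}\label{eq:content}
\Omega=w\quad\text{on}\quad V_{W'}\subset V\otimes V_W.
\end{equation}

A \newword{root sequence} is a sequence of integers $z=(z_1>\dots>z_n)$, which we also view as a set. We order root sequences termwise and write $\epsilon_i$ for the unit vectors. Any two comparable root sequences are joined by a chain of unit steps. Put
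\[
q_z(t)=\#\{i:z_i>t\},\qquad F_z=\bS_{(z_1+1,\dots,z_n+n)}(\cS),
\]
where $\bS$ denotes a Schur functor. The dual of $F_z$ is again of this form.

\begin{theorem}[Borel--Weil--Bott, {\cite[Corollary~4.1.9]{Wey03}}]
If $t\in z$, then $F_z(t)$ has no cohomology. Otherwise its only cohomology is $\rH^{q_z(t)}(F_z(t))=V_{z\cup\{t\}}$.
\end{theorem}

\subsection{Tables and cones}
Let $\sigma_z$ be the table whose column $t$ has the entry $\prod_i|t-z_i|$ in row $q_z(t)$ and zeros elsewhere. A bundle is \newword{supernatural of type $z$} if its table is a multiple of $\sigma_z$. For example, $\gamma(F_z)=r_z\sigma_z$ for some rational $r_z>0$.

A \newword{measure} is a finitely supported function $\mu$ from root sequences to $\QQ_{\ge0}$, and $\delta_z$ is the unit mass at $z$. Set
\[
\sigma(\mu)=\sum_z\mu(z)\sigma_z,\qquad F(\mu)=\bigoplus_zF_z^{\oplus\mu(z)/r_z}.
\]
The bundle $F(m\mu)$ is defined for sufficiently divisible $m$, and its table is $m\sigma(\mu)$.

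\begin{theorem}[{\cite[Theorem~0.5]{ES09}}]\label{thm:ES}
The table of a vector bundle on $\PP^n$ equals $\sigma(\nu)$ for a unique measure $\nu$ supported on a chain.
\end{theorem}

\begin{lemma}\label{lem:support}
Suppose that wherever $\sigma_y$ is nonzero, so is some $\sigma_z$ with $g\le z\le f$. Then $g\le y\le f$.
\end{lemma}

\begin{proof}
Fix $i$. Let $t$ be the largest integer below $y_i$ that is not in $y$, and let $q=q_y(t)$. Then $q\ge i$ and $y_i=t+1+q-i$. Some $z\le f$ has $q_z(t)=q$, so $f_i\ge z_q+q-i\ge y_i$. The lower bound is symmetric.
\end{proof}

Let $\Pi$ be the set of root sequences contained in $I$, so that $C$ is spanned by the $\sigma_z$ with $z\in\Pi$. By Theorem~\ref{thm:ES} and Lemma~\ref{lem:support}, the cones spanned by the chains of $\Pi$ form a simplicial fan with support $C$. All maximal chains have the same length, so each of them gives a basis of the span of $C$.

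For $1\le q\le n$, let $e_{q,t}$ be the table with a $1$ in rows $q-1$ and $q$ of column $t$ and zeros elsewhere. Thus $\gamma\preceq\gamma'$ means that $\gamma'-\gamma$ is a nonnegative combination of the $e_{q,t}$. Put
\[
P=\{(\gamma,\gamma')\in C\times C:\gamma\preceq\gamma'\}.
\]
Let $P_R\subset C\times C$ consist of the positive rational multiples of pairs $(\gamma(\cE_K),\gamma(\cE_k))$. Taking direct sums shows that $P_R$ is a convex cone.

\subsection{Degenerations}
Let $\Lambda$ be $\QQ$ or $\ZZ[1/N]$. In the second case we use only measures on $\Pi$. We take $N$ so divisible that each $F_z$ with $z\in\Pi$ extends to a bundle on $\PP^n_\Lambda$ with the same table on every fiber. This is possible because the regularity of $F_z$ and of its dual leaves only finitely many twists to control.

Let $A$ be the localization of $\Lambda[u]$ at $1+u\Lambda[u]$. We write $\mu\dg\nu$ (over $\Lambda$) if, for some $m>0$, there is a vector bundle $\cE$ on $\PP^n_A$ with
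\[
\cE[1/u]\cong F(m\mu)\otimes_\Lambda A[1/u],\qquad \cE/u\cE\cong F(m\nu).
\]

\begin{lemma}\label{lem:formal}
\begin{enumerate}
\item The relation $\dg$ is reflexive and transitive. It is preserved by sums and by positive rational scalars.
\item A relation between measures on $\Pi$ that holds over $\QQ$ holds over some $\ZZ[1/N]$.
\item If $\mu\dg\nu$ over $\ZZ[1/N]$ and $N$ is invertible in $R$, then $(\sigma(\mu),\sigma(\nu))\in P_R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (2) holds because the data are finitely presented and $\QQ[u]_{(u)}$ is the union of the rings $A$ for $\Lambda=\ZZ[1/N]$. For (3), send $u$ to a uniformizer of $R$.

In (1), only transitivity needs an argument, and we use the usual change of lattice. Let $\cE$ exhibit $\mu\dg\nu$ and let $\cG'$ exhibit $\nu\dg\xi$, with the same $m$. Put $\cG=F(m\nu)\otimes A$. After rescaling the isomorphism $\cG'[1/u]\cong\cG[1/u]$, we have $u^l\cG\subset\cG'\subset\cG$ for some $l$. Replace $\cE$ by its pullback along $u\mapsto u^{l+1}$. Then $\cE/u^{l+1}\cE\cong\cG/u^{l+1}\cG$. Let $\cE'\subset\cE$ be the preimage of $\cG'/u^{l+1}\cG$. We have $\cE'[1/u]=\cE[1/u]$. Since $u^{l+1}\cE\subset u\cE'$, we also have $\cE'/u\cE'\cong\cG'/u\cG'$. As $u$ is a nonzerodivisor on $\cE'$, it follows that $\cE'$ is locally free, and it exhibits $\mu\dg\xi$.
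\end{proof}

\section{The Boij--S\"oderberg cone over a DVR}\label{sec:cone}

\subsection{Cancellation inequalities}
We begin with the standard necessary condition.

\begin{lemma}\label{lem:necessary}
For any vector bundle $\cE$ on $\PP^n_R$ we have $\gamma(\cE_K)\preceq\gamma(\cE_k)$. For any graded module $M$ that is free of finite rank over $R$ we have $\beta(M_K)\preceq\beta(M_k)$.
\end{lemma}

\begin{proof}
Each column of the cohomology tables is computed by the perfect complex $\RG(\cE(t))$ over $R$. Each internal degree of the Betti tables is computed by a strand of the Koszul complex of $M$. A perfect complex over $R$ is a direct sum of shifts of $R$ and of complexes $R\to R$ given by nonzero nonunits. A summand of the first kind contributes equally to both fibers. One of the second kind contributes two adjacent entries to the special fiber only.
\end{proof}

\subsection{Elementary moves}
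We use two ways of replacing one measure on $\Pi$ by another.

\smallskip\noindent\newword{Splits.} Let $z\in\Pi$ and $t=z_q$. Suppose that $I\setminus z$ has elements on both sides of $t$, and let $t^+>t>t^-$ be the nearest ones. Let $z^\pm$ be obtained from $z$ by replacing $t$ with $t^\pm$. The move is
\[
(t^+-t^-)\,\delta_z\ \longrightarrow\ (t-t^-)\,\delta_{z^+}+(t^+-t)\,\delta_{z^-}.
\]
The two sides have the same Hilbert polynomial. In each column other than $t$, the nonzero entries of the three tables lie in one row. In column $t$ the left side vanishes, while the right side occupies rows $q$ and $q-1$. So the move adds a positive multiple of $e_{q,t}$ to the table.

\smallskip\noindent\newword{Swaps.} Let $i<j$, and suppose that $z$, $z-\epsilon_i$ and $z-\epsilon_j$ lie in $\Pi$. Then $z-\epsilon_i-\epsilon_j\in\Pi$ and $d=z_i-z_j\ge2$. The move is
\[
(d+1)\,\delta_{z-\epsilon_i}+(d-1)\,\delta_{z-\epsilon_j}\ \longrightarrow\ d\,\delta_z+d\,\delta_{z-\epsilon_i-\epsilon_j}.
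\]
The Hilbert polynomials agree because, when $Y-X=d$,
\[
(d+1)(X+1)Y+(d-1)X(Y+1)=dXY+d(X+1)(Y+1).
\]
In every column the nonzero entries of the four tables lie in one row. So the move does not change the table.

\begin{example}
On $\PP^2$, the swap at $z=(1,-1)$ replaces $\cO(-1)^{\oplus9}\oplus\Sym^2\cS$ by $\cS(-1)^{\oplus3}\oplus\cS^{\oplus3}$.
\end{example}

The \newword{vector} of a move is its right side minus its left side.

\begin{proposition}\label{prop:moves}
Let $\mu,\nu$ be measures on $\Pi$ such that $\sigma(\mu)\preceq\sigma(\nu)$ and $\nu$ is supported on a chain. Then $\nu-\mu$ is a nonnegative rational combination of vectors of moves.
\end{proposition}

\begin{proof}
Let $\psi$ be a linear functional on $\QQ^\Pi$ that is nonnegative on the vectors of all moves. By Farkas' lemma it suffices to show that $\psi(\mu)\le\psi(\nu)$.

Let $\widehat\psi$ be the function on $C$ that is linear on each cone of the fan and sends $\sigma_z$ to $\psi(\delta_z)$. Two maximal chains whose cones share a wall differ in one element. One of them passes through $z-\epsilon_i$ and the other through $z-\epsilon_j$, and both contain $z$ and $z-\epsilon_i-\epsilon_j$. The inequality for this swap says exactly that $\widehat\psi$ is concave across the wall. Since $C$ is convex, $\widehat\psi$ is concave, and so it is bounded above by each of its linear pieces. (Compare the concavity in \cite[Theorem~B]{AC26}.)

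Choose a maximal chain $\cC$ containing the support of $\nu$, and let $\ell$ be the corresponding linear piece. Then
\begin{equation}\label{eq:ell}
\psi(\delta_y)\le\ell(\sigma_y)\quad\text{for all }y\in\Pi,\text{ with equality for }y\in\cC.
\end{equation}

Suppose that $e_{q,t}$ occurs with positive coefficient in $\sigma(\nu)-\sigma(\mu)$. Then $\sigma(\nu)$ is nonzero in rows $q-1$ and $q$ of column $t$. So $\cC$ has one element whose $q$-th root exceeds $t$ and another whose $q$-th root is less than $t$. Hence some $z\in\cC$ has $z_q=t$. Those two elements also show that $I$ contains at least $q$ integers above $t$ and at least $n-q+1$ below it. Thus the split of $z$ at $t$ is defined. By \eqref{eq:ell} it satisfies
\[
(t-t^-)\ell(\sigma_{z^+})+(t^+-t)\ell(\sigma_{z^-})-(t^+-t^-)\ell(\sigma_z)\ge0,
\]
that is, $\ell(e_{q,t})\ge0$. We conclude that $\psi(\mu)\le\ell(\sigma(\mu))\le\ell(\sigma(\nu))=\psi(\nu)$.
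\end{proof}

Theorem~\ref{thm:realize} below shows that every move is a degeneration over $\QQ$. Granting this, we can describe the cone. Let $\mathbf1=\sum_{z\in\Pi}\delta_z$ and $\kappa=\sigma(\mathbf1)$.

\begin{theorem}\label{thm:desc}
There is an integer $N=N(n,I)$ such that the following holds whenever $N$ is invertible in $R$. A rational point $(\gamma,\gamma')$ of $C\times C$ lies in $P$ if and only if $(\gamma+\varepsilon\kappa,\gamma'+\varepsilon\kappa)\in P_R$ for every rational $\varepsilon>0$.
\end{theorem}

\begin{proof}
One direction is Lemma~\ref{lem:necessary}. For the other, note that there are finitely many moves. By Theorem~\ref{thm:realize} and Lemma~\ref{lem:formal}(2), all of them are degenerations over a single $\ZZ[1/N]$.

Write $\gamma=\sigma(\mu)$ and $\gamma'=\sigma(\nu)$, with $\nu$ supported on a chain. By Proposition~\ref{prop:moves}, we have $\nu-\mu=\sum_lc_l(\nu_l-\mu_l)$, where the $\mu_l\to\nu_l$ are moves and $c_l\in\QQ_{\ge0}$. Choose an integer $r$ such that $\frac1r\sum_lc_l\mu_l\le\varepsilon\mathbf1$ pointwise, and put
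\[
\xi_s=\left(1-\tfrac sr\right)\mu+\tfrac sr\,\nu+\varepsilon\mathbf1\qquad(0\le s\le r).
\]
Then $\xi_s-\frac1r\sum_lc_l\mu_l$ is a measure, and adding $\frac1r\sum_lc_l\nu_l$ to it gives $\xi_{s+1}$. By Lemma~\ref{lem:formal}(1) we get $\xi_s\dg\xi_{s+1}$, and hence $\xi_0\dg\xi_r$. Now apply Lemma~\ref{lem:formal}(3).
\end{proof}

If $\gamma$ and $\gamma'$ are interior points of $C$, then $\gamma-\varepsilon\kappa$ and $\gamma'-\varepsilon\kappa$ lie in $C$ for small $\varepsilon$. Theorem~\ref{thm:main} follows.

\subsection{Betti tables}
We pass to modules by twisting a Koszul complex, as in \cite[\S5]{ES09}.

\begin{proof}[Proof of Theorem~\ref{thm:betti}]
Necessity is Lemma~\ref{lem:necessary}. Shift the grading so that the degrees lie in $[0,D]$, and put $r=D-n$. If $r=0$, the only pure table is that of the Koszul complex, and there is nothing to prove. Otherwise let $C$ be the cone of cohomology tables on $\PP^r$ with roots in $[-D,0]$. Define a linear map $\Theta$ on its span by
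\[
\Theta(\gamma)_{i,j}=\binom Dj\gamma_{j-i,-j}\qquad(0\le j\le D).
\]
Given a root sequence $z$, let $d_0<\dots<d_n$ be the integers $j\in[0,D]$ with $-j\notin z$. Then $q_z(-d_i)=d_i-i$. So the nonzero entries of $\Theta(\sigma_z)$ are $D!/\prod_{l\ne i}|d_i-d_l|$, in the positions $(i,d_i)$. This is the pure table of type $d$, so $\Theta$ maps $C$ onto the cone of Betti tables.

The $D+1$ columns in $[-D,0]$ determine the Hilbert polynomial, and the Hilbert polynomial determines all other columns. Hence $\Theta$ is injective, and $\Theta(\gamma)\preceq\Theta(\gamma')$ implies $\gamma\preceq\gamma'$. By Theorem~\ref{thm:main}, it now suffices to produce, from a bundle $\cE$ on $\PP^r_R$ with both tables in $C$, a module whose two tables are their images under $\Theta$.

Let $S=R[x_1,\dots,x_n]$, and let $s_0,\dots,s_r$ be coordinates on $\PP^r$. The $D$ coefficients of $(\sum_as_a\tau^a)(\sum_bx_b\tau^{b-1})$, viewed as a polynomial in $\tau$, vanish together only where $x=0$. Let $\cK$ be their Koszul complex on $\PP^r_R\times_R\Spec S$. Its $j$-th term is a sum of $\binom Dj$ copies of $\cO(-j)\boxtimes S(-j)$. Let $G$ be the minimal complex of graded free $S$-modules representing $\RG(\cE\otimes\cK)$.

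For $L=K$ or $k$, the complex $G\otimes L$ has homology of finite length. Setting $x=0$ kills the differentials of $\cK$, so the minimal model of $G\otimes L$ has Betti table $\Theta(\gamma(\cE_L))$. In particular $G\otimes k$ lies in homological degrees $0,\dots,n$, so it is acyclic by the acyclicity lemma. Each graded strand of $G$ is thus a finite complex of finite free $R$-modules that is acyclic over $k$. Therefore $G$ is acyclic, and $M=\rH_0(G)$ is free of finite rank over $R$. This is the required module.
\end{proof}

\section{Constructing degenerations}\label{sec:construct}

In this section $\Lambda=\QQ$, so $A=\QQ[u]_{(u)}$. The following theorem covers both kinds of move.

\begin{theorem}\label{thm:realize}
Let $f\ge g$ be root sequences, let $a,b>0$ be rational, and let $\mu$ be a measure with $\sigma(\mu)\preceq a\sigma_f+b\sigma_g$. Then $\mu\dg a\delta_f+b\delta_g$.
\end{theorem}

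We deduce it from two statements, proved in \S\ref{ss:sequence} and \S\ref{ss:transform}.

\begin{theorem}\label{thm:sequence}
Let $f,g$ be root sequences and let $a,b>0$ be rational. Let $\mu$ be a measure of total mass $a+b$, supported on $\{y:y\le f\}$, such that $\sigma(\mu)$ and $a\sigma_f$ agree in the columns $g_1,\dots,g_n$. Then for some $m>0$ there is an exact sequence of vector bundles
\begin{equation}\label{eq:sequence}
0\to F(ma\delta_f)\to F(m\mu)\to H\to0,\qquad\gamma(H)=mb\sigma_g.
\end{equation}
\end{theorem}

\begin{theorem}\label{thm:transform}
For each set $W$ of $n+1$ integers there is an exact additive functor $\Phi$, from vector bundles on $\PP^n_\QQ$ to vector bundles on $\PP^n_A$, with the following properties.
\begin{enumerate}
\item For every root sequence $z$, we have $\Phi(F_z)\cong V_W\otimes F_z$ over $\QQ(u)$.
\item If $H$ is supernatural of type $g\subset W$, then $\Phi(H)/u\Phi(H)$ is a sum of copies of $F_g$.
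\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:realize}]
By Lemma~\ref{lem:support}, $\mu$ is supported on $\{y\le f\}$. Its mass is $a+b$, by comparison of Hilbert polynomials. A column $t\in g$ of $a\sigma_f+b\sigma_g$ has at most one nonzero entry, so nothing cancels there. Hence Theorem~\ref{thm:sequence} applies.

Choose $W\supset g$, put $m'=m\dim V_W$, and apply $\Phi$ to \eqref{eq:sequence}. By property (1), over $\QQ(u)$ we obtain
\[
0\to F(m'a\delta_f)\to F(m'\mu)\to\Phi(H)\to0.
\]
Multiplying the extension class by a power of $u$ does not change the middle term. We may therefore assume that the class comes from $u\cdot\Ext^1(\Phi(H),F(m'a\delta_f)\otimes A)$. The corresponding extension over $A$ has generic fiber $F(m'\mu)$, and it splits modulo $u$. By property (2) and a comparison of ranks, its special fiber is $F(m'a\delta_f+m'b\delta_g)$.
\end{proof}

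\subsection{Proof of Theorem~\ref{thm:sequence}}\label{ss:sequence}
We need the following result. It is stated for partitions in \cite{FLS18}, and a twist by the determinant gives the general case.

\begin{theorem}[{\cite[Theorem~4.2]{FLS18}}]\label{thm:FLS}
Let $V'$ be a second space of the same dimension as $V$. Let $\lambda\subset\lambda'$ be highest weights differing by one box. Then the bi-equivariant map
\[
\bS_{\lambda'}V\otimes\bS_\lambda V'\otimes\Sym(V\otimes V'^*)\to\bS_\lambda V\otimes\bS_{\lambda'}V'\otimes\Sym(V\otimes V'^*),
\]
given by the tensor product of the two Pieri maps, is injective.
\end{theorem}

The two modules have equal rank, so the map is invertible at a general rational point of $\Hom(V,V')$. In other words, there are nonzero vector spaces $B,B'$ and a linear map $V\otimes B\to B'$ such that the composite
\begin{equation}\label{eq:iso}
\bS_{\lambda'}V\otimes B\to\bS_\lambda V\otimes V\otimes B\to\bS_\lambda V\otimes B'
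\end{equation}
is an isomorphism.

\begin{lemma}\label{lem:pure}
Let $y\le f$, and let $t\notin y\cup f$ satisfy $q_y(t)=q_f(t)=q$. Then for some $c,d>0$ there is a map $F_f^{\oplus c}\to F_y^{\oplus d}$ that induces an isomorphism on $\rH^q(-(t))$.
\end{lemma}

\begin{proof}
Every $z$ between $y$ and $f$ has $t\notin z$ and $q_z(t)=q$. Maps of the required kind can be composed after passing to direct sums of copies. So we may assume that $y=f-\epsilon_i$.

By Pieri's rule, $F_f$ is a summand of $F_y\otimes\cS\subset F_y\otimes V$. The kernel of the induced map
\[
V_{f\cup\{t\}}=\rH^q(F_f(t))\to\rH^q(F_y(t))\otimes V=V_{y\cup\{t\}}\otimes V
\]
is a subquotient of $\rH^{q-1}(F_y(t+1))$. That representation is zero or $V_{y\cup\{t+1\}}$. It is not isomorphic to $V_{f\cup\{t\}}$, because $t\notin y\cup\{t+1\}$. So the displayed map is the Pieri inclusion, up to a nonzero scalar. By \eqref{eq:iso}, the composite $F_f\otimes B\to F_y\otimes V\otimes B\to F_y\otimes B'$ has the required property.
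\end{proof}

\begin{lemma}\label{lem:columns}
Let $H$ be a bounded complex of coherent sheaves on $\PP^n$ with $\RG(H(t))=0$ for all $t\in g$. Suppose that $\RG(H(t_0))$ is concentrated in degree $0$ for some $t_0>g_1$. Then $H$ is quasi-isomorphic to a vector bundle whose table is a multiple of $\sigma_g$.
\end{lemma}

\begin{proof}
Let $t\notin g\cup\{t_0\}$. Sheafifying a pure resolution \cite[Theorem~0.1]{ES09} gives an exact complex on $\PP^n$ with $n+2$ terms. They are nonzero sums of copies of $\cO(s)$, for $s\in g\cup\{t,t_0\}$ in increasing order. Tensor this complex with $H$.

The hypercohomology spectral sequence converges to zero. Only the terms $s=t$ and $s=t_0$ contribute to it, and exactly $q_g(t)$ terms lie between them. The one possible differential is therefore an isomorphism, and so $\RG(H(t))$ is concentrated in degree $q_g(t)$. Taking $t\gg0$ shows that $H$ is a sheaf. Taking $t\ll0$ shows that it is locally free. Its Hilbert polynomial vanishes on $g$, which determines its table up to a scalar.
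\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sequence}]
Since $b>0$, we can choose $t_0>\max(f_1,g_1)$ so large that $\sigma(\mu)$ exceeds $a\sigma_f$ in position $(0,t_0)$.

Fix $t\in g\cup\{t_0\}$ with $t\notin f$, and let $q=q_f(t)$. By hypothesis, each $y$ in the support of $\mu$ has either $t\in y$ or $q_y(t)=q$. Moreover, there are rational numbers $\theta_y$ with
\[
0\le\theta_y\le\mu(y)\,(\sigma_y)_{q,t},\qquad\sum_y\theta_y=a\,(\sigma_f)_{q,t}.
\]
For sufficiently divisible $m$, write $F(ma\delta_f)$ as a direct sum indexed by $y$, in which $\rH^q(-(t))$ of the $y$-th summand has dimension $m\theta_y$. Send that summand into the copies of $F_y$ in $F(m\mu)$, using copies of the map from Lemma~\ref{lem:pure}. The resulting map $F(ma\delta_f)\to F(m\mu)$ is injective on $\rH^q(-(t))$.

This is an open condition on $\Hom(F(ma\delta_f),F(m\mu))$. So for suitable $m$, a single map $\varphi$ satisfies it for all these $t$ at once. For $t\in g\setminus f$, the injection is an isomorphism by dimension. For $t\in g\cap f$, neither side has cohomology. Lemma~\ref{lem:columns} now applies to the cone $H$ of $\varphi$. Hence $\varphi$ is injective and its cokernel $H$ is supernatural of type $g$. A comparison of ranks gives $\gamma(H)=mb\sigma_g$.
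\end{proof}

\subsection{Proof of Theorem~\ref{thm:transform}}\label{ss:transform}

\subsubsection{Kostant's theorem}
Let $p\in\PP^n$ be the point $x_1=\dots=x_n=0$, so that $\cS_p=\langle x_1,\dots,x_n\rangle$. Its stabilizer $G_p$ has Levi factor $\GL_1\times\GL(\cS_p)$ and abelian nilradical $\mathfrak n=\langle E_{10},\dots,E_{n0}\rangle$.

\begin{theorem}[Kostant \cite{Kos61}; see also {\cite[\S6]{ErS17}}]\label{thm:kostant}
Let $W=\{w_0>\dots>w_n\}$. For $0\le j\le n$, the Lie algebra homology $\rH_j(\mathfrak n,V_W)$ is irreducible under the Levi factor. It is the fiber of $F_{W\setminus\{w_j\}}$ at $p$ as a $\GL(\cS_p)$-module, and $E_{00}$ acts on it by $w_j$.
\end{theorem}

\subsubsection{Informal summary}
We build a family of sheaves on $\PP^n\times\PP^n$, supported on the diagonal and depending on a parameter $u$. At $u=\infty$ it is $V_W\otimes\cO_\Delta$, and the associated transform just takes a direct sum of copies. At $u=0$ it has a resolution of the form found in \cite[Theorem~1.1(3)]{ErS16}. This gives property (2), exactly as in \cite[Corollary~1.10]{ErS16}. For general $u$, the twist by $u$ can be undone on each $F_z$ by rescaling isotypic components, and this gives property (1). The formula defining the family comes from the matrix $u+(E_{ab})$ of the Capelli identity. The commutativity below reflects the fact that this matrix, with shifts in $u$, is a Manin matrix; see \cite{CFR09}.

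\subsubsection{The kernel}
For $t\in\ZZ$ put $\cN_t=V_W\otimes\cO(t)$, with scalars extended to $\QQ[u]$. Define
\[
Y_c\colon\cN_t\to\cN_{t+1},\qquad Y_c=(u+t+1)\,x_c+\xi_c,\qquad\xi_c=\sum_bx_bE_{cb}\qquad(0\le c\le n).
\]
Together these form a map $V\otimes\cN_t\to\cN_{t+1}$. It is the operator $u+t+1+\Omega$ on $V\otimes V_W$ followed by multiplication, so it is $\GL(V)$-equivariant. Since $[\xi_d,\xi_c]=x_c\xi_d-x_d\xi_c$, we have
\[
Y_dY_c-Y_cY_d=x_d\xi_c-x_c\xi_d+[\xi_d,\xi_c]=0.
\]
Thus $\cN=\bigoplus_t\cN_t$ is an equivariant sheaf of graded $\cO_{\PP^n}[Y_0,\dots,Y_n]$-modules. On the fiber at $p$,
\begin{equation}\label{eq:fiber}
Y_0=u+t+1+E_{00},\qquad Y_c=E_{c0}\quad(c\ge1).
\end{equation}

Over $A$, the operator $Y_0$ in \eqref{eq:fiber} is invertible for $t\gg0$, and the other $Y_c$ are nilpotent. By equivariance, a truncation of $\cN$ is finitely generated. The associated coherent sheaf $\cU$ on $(\PP^n\times\PP^n)_A$ is supported set-theoretically on the diagonal. Write $p_1,p_2$ for the projections, where the $Y_c$ are the coordinates on the second factor. For $t\gg0$ we have $p_{1*}(\cU(0,t))=\cN_t$, which is locally free. So $\cU$ is flat over the first factor, and
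\[
\Phi(H)=p_{1*}(\cU\otimes p_2^*H)
\]
is an exact additive functor to vector bundles. Its formation commutes with base change.

We can repeat the construction over $A'=\QQ[v]_{(v)}$, where $v=1/u$, using the operators $vY_c$. This gives a functor $\Phi'$ that agrees with $\Phi$ over $\QQ(u)$. Modulo $v$, the operator $vY_c$ is $x_c$. Therefore
\begin{equation}\label{eq:infinity}
\Phi'(H)/v\Phi'(H)=V_W\otimes H.
\end{equation}

\subsubsection{The generic fiber}
We prove property (1). Work over $\QQ(u)$. Put $F=F_z$ and write $F^*=F_y$. For $t\gg0$, let $L_t=\rH^0(F^*(t))=V_{y\cup\{t\}}$. In large degrees, the graded module of sections of $p_{2*}(\cU\otimes p_1^*F^*)$ is
\[
\bigoplus_t\rH^0(F^*\otimes\cN_t)=\bigoplus_tV_W\otimes L_t.
\]
On it $V$ acts by $\rho\circ(u+t+1+\Omega_{V,V_W})$, where $\rho\colon V\otimes V_W\otimes L_t\to V_W\otimes L_{t+1}$ is ordinary multiplication. By \eqref{eq:content} we have $\rho\circ\Omega_{V,L_t}=t\rho$. So the action equals
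\begin{equation}\label{eq:twisted}
\rho\circ(u+1+\Omega_{V,\,V_W\otimes L_t}).
\end{equation}

Choose $\phi\colon\ZZ\to\QQ(u)^\times$ with $\phi(w+1)=(u+1+w)\phi(w)$. Let $T$ act on the $V_X$-isotypic component of each $V_W\otimes L_t$ by $\prod_{w\in X}\phi(w)$. Consider a summand $V_{X'}\subset V\otimes V_X$, obtained by raising $w\in X$ to $w+1$. On it, both \eqref{eq:twisted} and $T\rho(1\otimes T)^{-1}$ equal $(u+1+w)\rho$. So $T$ identifies the ordinary action with the twisted one, and $p_{2*}(\cU\otimes p_1^*F^*)\cong V_W\otimes F^*$. It follows that
\[
\Hom(F,\Phi(F))=\rH^0(\cU\otimes(F^*\boxtimes F))\cong V_W\otimes\End(F).
\]

Now work over $A'$. The module $\Hom(F,\Phi'(F))$ is free, of rank $\dim V_W\cdot\dim\End(F)$. By \eqref{eq:infinity}, its reduction modulo $v$ injects into $\Hom(F,V_W\otimes F)$. That space has the same dimension, so the injection is onto. Hence the identity of $V_W\otimes F$ lifts to a map $V_W\otimes F\otimes A'\to\Phi'(F)$. This map is an isomorphism modulo $v$, so it is an isomorphism. Inverting $v$ gives property (1).

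\subsubsection{The special fiber}
We prove property (2). Set $u=0$. The fiber $\cN|_p$ is a $G_p$-equivariant graded $\QQ[Y]$-module. Decompose it into pieces $(t,\alpha)$, where $t$ is the degree and $\alpha$ is the eigenvalue of $E_{00}$ on $V_W$. By \eqref{eq:fiber}, $Y_0$ maps $(t,\alpha)$ to $(t+1,\alpha)$ by the scalar $t+\alpha+1$. For $c\ge1$, $Y_c$ maps it to $(t+1,\alpha-1)$. The action of $G_p$ preserves $t$ and does not increase $\alpha$. So the pieces with $t+\alpha<0$ form a $G_p$-stable submodule.

Let $Q$ be the quotient. It is finitely generated and agrees with $\cN|_p$ in large degrees. The element $Y_0$ is a nonzerodivisor on $Q$. The quotient $Q/Y_0Q$ consists of the pieces with $t+\alpha=0$, so it is a copy of $V_W$ on which $Y_c$ acts by $E_{c0}$. Therefore
\[
\Tor_j^{\QQ[Y]}(Q,\QQ)\cong\rH_j(\mathfrak n,V_W)
\]
as $\GL(\cS_p)$-modules.

A Koszul chain of homological degree $j$ supported on the piece $(-\alpha,\alpha)$ has internal degree $j-\alpha$. The corresponding Lie algebra chain has $E_{00}$-weight $\alpha-j$. By Theorem~\ref{thm:kostant}, $\Tor_j$ is thus concentrated in degree $-w_j$. The factor $\GL_1$ acts trivially on it, because $\GL_1$ fixes $Y_1,\dots,Y_n$ and acts on the piece $(t,\alpha)$ of $V_W\otimes\cO(t)|_p$ with weight $t+\alpha$.

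The minimal resolution of $Q$ is therefore pure. Each syzygy module is generated by its component of lowest degree, so the resolution is $G_p$-equivariant. The unipotent radical acts trivially on the generators, since they are irreducible under the Levi factor. Passing from $G_p$-modules to homogeneous bundles, we obtain a resolution
\[
\cU/u\cU\leftarrow F_{W\setminus\{w_0\}}\boxtimes\cO(w_0)\leftarrow\cdots\leftarrow F_{W\setminus\{w_n\}}\boxtimes\cO(w_n)\leftarrow0.
\]

Let $H$ be supernatural of type $g=W\setminus\{w_j\}$. Tensor the resolution with $p_2^*H$ and push forward along $p_1$. The twists $H(w_i)$ with $i\ne j$ have no cohomology, and $H(w_j)$ has cohomology only in degree $j$. Hence
\[
\Phi(H)/u\Phi(H)\cong F_g\otimes\rH^j(H(w_j)).
\]
This completes the proof of Theorem~\ref{thm:transform}, and with it those of Theorems~\ref{thm:realize}, \ref{thm:main} and~\ref{thm:betti}. \qed

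\subsection{The boundary of the cone}\label{ss:boundary}
The term $\varepsilon\kappa$ in Theorem~\ref{thm:desc} supplies the summands that the moves consume and later return. We expect that neither it nor the condition on $N$ is needed.

\begin{conjecture}\label{conj}
For every DVR $R$, every rational point of $P$ lies in $P_R$.
\end{conjecture}

For $R\supset\QQ$, Theorem~\ref{thm:realize} proves this for every pair in which the chain decomposition of $\gamma'$ has two terms. That case is related to another problem of Erman and Sam \cite[Problem~4.3(1)]{ErS17}, which asks for the polytope of tables of extensions of one supernatural bundle by another. We finish by solving it when the two types are comparable. As usual we work up to multiple, and only the tables of the two bundles are prescribed.

\begin{proposition}
Work over a field of characteristic zero. Let $f,g$ be comparable root sequences and let $a,b>0$ be rational. Consider the tables $\gamma$ such that, for some $m>0$, there is an exact sequence of vector bundles $0\to E'\to E\to E''\to0$ with
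\[
\gamma(E')=ma\sigma_f,\qquad\gamma(E)=m\gamma,\qquad\gamma(E'')=mb\sigma_g.
\]
If $f\le g$, the only such table is $a\sigma_f+b\sigma_g$. If $f\ge g$, they are exactly the tables $\sum_{g\le y\le f}\mu(y)\sigma_y$, with $\mu(y)\in\QQ_{\ge0}$ and $\sum_y\mu(y)=a+b$, that agree with $a\sigma_f$ in the columns $g_1,\dots,g_n$.
\end{proposition}

\begin{proof}
A nonzero connecting map in column $t$ requires $q_f(t)=q_g(t)+1$, which is impossible if $f\le g$. Now let $f\ge g$. The table of an extension has the stated form by Theorem~\ref{thm:ES}, Lemma~\ref{lem:support} and the long exact sequence. Conversely, Theorem~\ref{thm:sequence} realizes every table of that form.
\end{proof}

\end{document}
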